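\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{ex}{Example}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem*{re*}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{The Logarithmic Term of the Bergman Kernel on Hartogs Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strongly pseudoconvex Hartogs domains
$$\Omega=\{(z,u)\in B\times\mathbb C^m:\|u\|^2<\rho(z)\}$$
for which $\rho$ is a polynomial or, more generally, has a polarization that extends over $\overline B$. No symmetry is assumed for $B$ or $\rho$. We show that if the Bergman kernel of $\Omega$ has no logarithmic term, then it is given by a closed formula, and the kernel of $B$ has no logarithmic term either. If moreover $\dim B\le 2$, or $B$ has spherical boundary, then $\Omega$ is biholomorphic to the ball. This proves Ramadanov's conjecture for all such domains in $\mathbb C^3$, and for iterated Hartogs domains of this kind in every dimension.

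\medskip
\noindent{\bf AMS Classification Number:} 32A25, 32A07, 32A36, 32T15.
\end{abstract}
\maketitle

\section{Introduction}
Hartogs domains are a main source of explicit formulas for the Bergman kernel. D'Angelo \cite{DA} computed the kernel of $\{\|z\|^2+\|w\|^{2p}<1\}$. Boas, Fu, and Straube \cite{BFS} produced further examples by differentiating known kernels. Huo \cite{Huo} obtained the kernels of two families of Hartogs domains by applying a first order operator to the kernels of their slices, and then iterated the construction. His examples have weakly pseudoconvex or singular boundary points, or are unbounded, unless they are balls. We ask whether a Hartogs domain with smooth strongly pseudoconvex boundary, other than the ball, can have a formula of this kind.

For a bounded strongly pseudoconvex domain $\Omega=\{r>0\}\subset\mathbb C^n$ with smooth boundary, Fefferman \cite{Fe} proved that
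\begin{equation}\label{fef}
K_\Omega(Z;\bar Z)=\frac{\Phi}{r^{n+1}}+\Psi\log r,\qquad \Phi,\Psi\in C^\infty(\overline\Omega).
\end{equation}
Call $\Omega$ \emph{log-free} if $\Psi$ vanishes to infinite order on $b\Omega$. A domain with an algebraic kernel is log-free \cite[Section 5]{EXX1}. Ramadanov's conjecture \cite{Ra} says that a log-free domain has spherical boundary, that is, boundary locally CR equivalent to the sphere.

Burns and Graham \cite{Gr} and Boutet de Monvel \cite{Bo} proved the conjecture for $n=2$. For $n\ge3$ it is open, and the results known to us concern domains near the ball: real ellipsoids (Hirachi \cite{Hi}) and circular domains (Lu and Tian \cite{LT} for the Szeg\H o kernel, Lu and Shi \cite{LS} for the Bergman kernel). No local argument can prove it when $n\geq 3$. Engli\v s and Zhang \cite{EZ} gave counterexamples in non-Stein manifolds, and Ebenfelt, Xiao, and Xu \cite{EXX1} gave one in a three-dimensional Stein space with one singular point. The latter authors left open whether, in $\mathbb C^n$ with $n\ge3$, an algebraic kernel characterizes the ball.

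We prove the conjecture for a class of domains in $\mathbb C^3$ which need not be near the ball and need only have one circle of symmetries. The class contains every strongly pseudoconvex domain
$$\{(z_1,z_2,u)\in B\times\mathbb C:|u|^2<\rho(z_1,z_2)\}$$
with $\rho$ a polynomial defining function of $B$. In every dimension, we show that for such weights the conjecture passes from the base $B$ to the Hartogs domain over it.

The unit disk displays the two identities on which the proof rests.

\paragraph{\textbf{Example}} Let $\rho=1-|y|^2$. The kernel for the weight $\rho^k$ is
$$P(k;y,\bar x)(1-y\bar x)^{-k},\qquad P(k;y,\bar x)=\frac{k+1}{\pi(1-y\bar x)^2}.$$
Move the factor $P$ from the kernel to the weight, and replace $k$ by $-s$ in it. The result is again a reproducing formula:
$$\int_{|y|<1}\overline{F(y)}\,(1-y\bar x)^{-s}\,\big(-P(-s;y,\bar y)\big)\,\rho^s\,dV=\overline{F(x)},\qquad s>1.$$
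At $s=0$ this weight is minus the Bergman kernel of the disk, which does not depend on $\rho$. Differentiating in $\bar x$ and continuing to $s=0$ therefore recovers $\partial_{\bar x}\log(1-y\bar x)$ from the disk alone.

\medskip
For a general weight, both identities hold only locally and asymptotically. When $\Omega$ is log-free we make them exact, as follows:
\begin{enumerate}
\item the expansions terminate, so the identities hold exactly on small sublevel sets of Calabi's diastasis;
\item the second identity shows that the diastasis has only one critical point;
\item the first identity shows that the coefficients of the expansion have no poles;
\item the first identity then gives a closed formula for the kernel;
\item the second identity, continued to $s=0$, shows that $B$ determines $\rho$.
\end{enumerate}
The link between the logarithmic term and the terminating expansion is due to Lu and Tian \cite{LT}; see also \cite{EXX2}. We use the form of the expansion given by Berman, Berndtsson, and Sj\"ostrand \cite{BBS}. The symmetry $k\mapsto-k$ is related to Kashiwara's description of the Bergman kernel as the inverse of $\log r$ \cite{Ka} and to Karabegov's dual star product \cite{Kar}. Analytic continuation in the exponent of the weight was studied by Engli\v s \cite{En2}. Steps (2) to (5) are the new part.

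We do not settle the conjecture in general. The hypothesis on the polarization of $\rho$ remains, and when $\dim B\ge3$ we reduce the problem to the base without solving it there.

Section 2 collects the local facts, and Section 3 contains Theorems 1 and 2 and their proofs. Section 4 gives examples. Section 5 treats iterated Hartogs domains.

\section{Preliminaries}
Let $B\subset\mathbb C^d$ be a bounded domain. Let $\rho$ be real analytic near $\overline B$, with $\rho>0$ on $B$, and with $\rho=0$ and $d\rho\neq0$ on $bB$. For $m\ge1$ put
$$\Omega=\{(z,u)\in B\times\mathbb C^m:\|u\|^2<\rho(z)\},\qquad n=d+m.$$
We assume throughout that $\Omega$ is strongly pseudoconvex. This condition does not depend on $m$. It implies that $B$ is strongly pseudoconvex and that $\varphi=-\log\rho$ is strictly plurisubharmonic on $B$.

Near the diagonal, $\rho$ has a polarization $\rho(z,\bar w)$, holomorphic in $z$ and $\bar w$, with $\rho(z,\bar z)=\rho(z)$. Put $\psi(z,\bar w)=-\log\rho(z,\bar w)$. Calabi's diastasis \cite{Ca} is
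$$D_x(y)=\varphi(y)+\varphi(x)-2\Re\psi(y,\bar x)=\log\frac{|\rho(y,\bar x)|^2}{\rho(y)\rho(x)}.$$
At $y=x$ it equals the Levi form of $\varphi$, evaluated at $y-x$, up to $O(|y-x|^3)$.

\begin{de}
The function $\rho$ is \emph{polarizable} if there is a nonempty open set $V\subset B$ such that $\rho(z,\bar w)$ extends holomorphically to all $z$ in a connected neighborhood of $\overline B$ and all $w\in V$.
\end{de}
Polynomials in $z,\bar z$ are polarizable. So are finite sums $\sum\pm|f_j|^2$ with $f_j$ holomorphic near $\overline B$.

Let $K_k$ be the kernel of the weighted Bergman space $A^2(B,\rho^k)$, so that $K_0=K_B$. Put $N(k)=k(k-1)\cdots(k-m+1)$. Expansion in the fiber variables gives (see \cite{Li})
\begin{equation}\label{lig}
K_\Omega(z,u;\bar z,\bar u)=\pi^{-m}\sum_{k\ge m}N(k)K_k(z,\bar z)\,t^{k-m},\qquad t=\|u\|^2.
\end{equation}
For an integer $k\ge0$ and $x\in B$, the function $K_k(\cdot,\bar x)$ is smooth on $\overline B$. This follows from Kerzman's theorem \cite{Ke}, applied to the Hartogs domain with fiber dimension $k$.

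We recall the expansion of $K_k$ from \cite[Section 2]{BBS}. For $x,y,w$ near one point, set
$$\xi(x,y,\bar w)=\int_0^1\partial_z\psi\big(x+\tau(y-x),\bar w\big)\,d\tau.$$
This is symmetric in $x$ and $y$, and $(x,y,\xi)$ are local coordinates. Let $J=\det(\partial\bar w/\partial\xi)$. For a formal series $c(x,y,\xi;k)$ in $1/k$ define
$$\sigma_k(c)=\exp(k^{-1}\partial_y\cdot\partial_\xi)\,c\,\big|_{y=x}.$$
There is a unique series $A(x,\bar w;k)=\sum_{j\ge0}A_j(x,\bar w)k^{-j}$ with $\sigma_k(AJ)=1$. Its first term is $A_0=g=\det(\psi_{z_i\bar w_j})$. Every $A_j$ is a polynomial in $1/g$ and in derivatives of $\psi$ of positive order. Put $P(k;z,\bar w)=(k/\pi)^dA(z,\bar w;k)$. Then
\begin{equation}\label{tyz}
K_k(z,\bar z)\rho(z)^k\sim P(k;z,\bar z)\qquad(k\to\infty).
\end{equation}
See \cite{BBS}, and \cite{En1,EXX2} for noncompact bases. In particular $P$ is Hermitian symmetric.

\begin{lem}\label{local}
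Let $F$ be holomorphic near $x\in B$. Let $\theta$ be a cutoff function with small support, equal to $1$ near $x$. Then, as asymptotic series in $1/k$,
\begin{align}
\int\theta\,\overline{F}\,P(k;y,\bar x)\,e^{-kD_x}\,dV(y)&\sim\overline{F(x)},\label{loc1}\\
(-1)^d\int\theta\,\overline{F}\,P(-k;y,\bar y)\,e^{-kD_x}\,dV(y)&\sim\overline{F(x)}.\label{loc2}
\end{align}
\end{lem}
\begin{proof}
Suppose $\sigma_k(c)=1$. Apply \cite[Lemma 2.3 and Proposition 2.4]{BBS} to the function $Fe^{k\psi(\cdot,\bar x)}$. They give
$$(k/\pi)^d\int\theta\,F\,(c/J)\big|_{\bar w=\bar y}\,e^{-kD_x}\,dV\sim F(x).$$
Taking $c=AJ$ and conjugating gives \eqref{loc1}.

Now let $c'(x,y,\xi;k)=c(y,x,\xi;-k)=A(y,\bar w;-k)J$. On the diagonal, the derivative in the first slot of $c$ is the total derivative minus the derivative in the second slot. Hence
$$\sigma_k(c')=\exp(k^{-1}\partial_x\cdot\partial_\xi)\,\sigma_{-k}\big(c(\cdot\,;-k)\big)=1.$$
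Since $(k/\pi)^dA(y,\bar y;-k)=(-1)^dP(-k;y,\bar y)$ is real, \eqref{loc2} follows.
\end{proof}

The next lemma is essentially in \cite{LT,EXX2}. We include a proof because we need the boundary behavior of the coefficients.

\begin{lem}\label{poly}
If $\Omega$ is log-free, then $Q(k;z,\bar w)=N(k)P(k;z,\bar w)$ is a polynomial in $k$ of degree $n$. For some $M$, the coefficients of $Q(k;z,\bar z)$ lie in $\rho^{-M}C^\infty(\overline B)$.
\end{lem}
\begin{proof}
By \eqref{fef}, $K_\Omega(\rho-t)^{n+1}$ is smooth on $\overline\Omega$. It is invariant under unitary maps of $u$, so it is a smooth function of $(z,t)$. Taylor expansion at $t=\rho(z)$ gives
$$K_\Omega=\sum_{j=1}^{n+1}\frac{\phi_j(z)}{(\rho-t)^j}+E(z,t),$$
with $\phi_j\in C^\infty(\overline B)$ and $E$ smooth. Put
$$Q_0(k;z)=\pi^m\sum_j\binom{k-m+j-1}{j-1}\phi_j\,\rho^{m-j}.$$
By \eqref{lig}, the coefficient of $t^{k-m}$ in $E$ is $\pi^{-m}\rho^{-k}\big(N(k)K_k\rho^k-Q_0\big)$. By \eqref{tyz}, the bracket has the asymptotic expansion $NP-Q_0$. If this series had a nonzero leading term, some $t$-derivative of $E$ would be unbounded as $t\uparrow\rho(z)$. So $NP=Q_0$ on the diagonal. The negative powers of $k$ then vanish off the diagonal by polarization.
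\end{proof}

\section{Main Results}
\begin{thm}
Suppose $\rho$ is polarizable and $\Omega$ is log-free. Then:
\begin{enumerate}
\item $B$ is diffeomorphic to $\mathbb R^{2d}$.
\item $P$ is a polynomial in $k$, and $K_k(z,\bar z)=P(k;z,\bar z)\rho(z)^{-k}$ for every integer $k\ge0$. Consequently, with $t=\|u\|^2$,
\begin{equation}\label{closed}
K_\Omega(z,u;\bar z,\bar u)=\frac1{\pi^m}\Big(\frac{\partial}{\partial t}\Big)^m P\Big(t\frac{\partial}{\partial t};z,\bar z\Big)\frac{\rho(z)}{\rho(z)-t}.
\end{equation}
\item $B$ is log-free.
\end{enumerate}
\end{thm}

\begin{thm}
Suppose $\rho$ is polarizable and $\Omega$ is log-free. Assume that $d\le2$, or that $bB$ is spherical. Then there are a biholomorphism $G:B\to\mathbb B^d$ and a holomorphic function $h$ on $B$ with
$$\rho=|e^h|^2\,(1-\|G\|^2).$$
In particular, $\Omega$ is biholomorphic to $\mathbb B^n$.
\end{thm}

\begin{co}
Let $\Omega\subset\mathbb C^3$ be a strongly pseudoconvex Hartogs domain as in Section 2, with $\rho$ polarizable. If $\Omega$ is log-free, and in particular if its Bergman kernel is algebraic, then $\Omega$ is biholomorphic to $\mathbb B^3$.
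\end{co}

For the rest of this section we assume the hypotheses of Theorem 1 and fix $x\in V$. Write $\rho_x=\rho(\cdot,\bar x)$ and $D=D_x$. Then $D$ is plurisubharmonic on all of $B$, and equals $-\infty$ where $\rho_x=0$. Define $q_j$ and $v_j$ by
$$Q(k;y,\bar x)=\sum_{j=0}^nq_j(y)k^j,\qquad(-1)^dQ(-k;y,\bar y)=\sum_{j=0}^nv_j(y)k^j.$$
The $q_j$ are meromorphic near $\overline B$ and holomorphic near $x$. The $v_j$ are real analytic on $B$, and $v_n$ has no zeros.

Let $U_c$ be the component of $\{y\in B:D(y)<c\}$ containing $x$. Call $c>0$ \emph{good} if $\overline{U_c}$ is a compact subset of $B\setminus\{\rho_x=0\}$ containing no critical point of $D$ other than $x$. The good levels form an open interval $(0,c_1)$ with $0<c_1\le\infty$. If $c$ is good, then $D\ge0$ on $U_c$.

\begin{lem}\label{trunc}
Let $c$ be good, let $F$ be holomorphic on $U_c$, and let $\chi\in C_c^\infty((-\infty,c))$. Write $\partial$ for the derivative on the real line. Then
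\begin{equation}\label{T2}
\sum_j\int_{U_c}v_j\,\overline F\,\big((-\partial)^j\chi\big)(D)\,dV=\big(N(\partial)\chi\big)(0)\,\overline{F(x)}.
\end{equation}
If the $q_j$ are holomorphic on $U_c$, then also
\begin{equation}\label{T1}
\sum_j\int_{U_c}q_j\,\overline F\,\big((-\partial)^j\chi\big)(D)\,dV=\big(N(-\partial)\chi\big)(0)\,\overline{F(x)}.
\end{equation}
\end{lem}
\begin{proof}
We prove \eqref{T1}. The proof of \eqref{T2} is the same, with \eqref{loc2} in place of \eqref{loc1}.

Let $\mu_j(t)\,dt$ be the image of $q_j\overline F\,dV|_{U_c}$ under $D$. The level sets are compact and regular, so $\mu_j$ is real analytic on $(0,c)$. It is real analytic at $0$ as well, by the analytic Morse lemma, since the real dimension is even. Integration by parts shows that the left side of \eqref{T1} equals
$$\big(L(-\partial)\chi\big)(0)+\int_0^c\mu\,\chi\,dt,\qquad\mu=\sum_j\mu_j^{(j)},$$
where the polynomial $L$ does not depend on $\chi$.

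Take $\chi=e^{-kt}$ times a cutoff near $0$. By \eqref{loc1}, the expression above is $N(k)\overline{F(x)}+O(k^{-\infty})$. Watson's lemma gives $L=\overline{F(x)}N$ and shows that $\mu$ is flat at $0$. By analyticity, $\mu=0$.
\end{proof}

We will test these identities with functions concentrated at a point $y_0\in B$ where $\rho_x(y_0)\ne0$. For $q$ near $y_0$, let $\ell_q(y)$ be $\psi(y,\bar q)+\log\rho_x(y)$ minus its value at $y=q$. This function is holomorphic near $y_0$, and
\begin{equation}\label{split}
D(y)-D(q)=2\Re\ell_q(y)+D_q(y).
\end{equation}
Fix a cutoff $\theta$ with small support, equal to $1$ near $y_0$. For small $\epsilon>0$ put
$$W=\{y\in B:D(y)<D(y_0)+\epsilon\}.$$
By \eqref{split} there is $\delta>0$ such that $\Re\ell_q\le-\delta$ on $W\cap\supp\nabla\theta$, for all $q$ close to $y_0$. The open set $W$ is bounded and pseudoconvex. Solving $\bar\partial U=f\bar\partial\theta$ on $W$ by H\"ormander's theorem, and using interior estimates, gives the following.

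\begin{lem}\label{patch}
If $f$ is holomorphic near $\supp\theta$, there is a holomorphic function $F$ on $W$ such that, for each compact set $S\subset W$,
$$\sup_S|F-\theta f|\le C_S\sup_{W\cap\supp\nabla\theta}|f|.$$
The constant $C_S$ does not depend on $f$.
\end{lem}

\begin{lem}\label{crit}
Every $c>0$ is good. The function $\rho_x$ has no zeros on $\overline B$, and $D:B\to[0,\infty)$ is proper with $x$ as its only critical point.
\end{lem}
\begin{proof}
Suppose $c_1<\infty$. Put $U=U_{c_1}=\bigcup_{c<c_1}U_c$. Then $0\le D<c_1$ on $U$.

\textbf{Step 1.} We show that $\overline U\subset B$. Suppose $y_1\in\overline U\cap bB$. The function $r_1=e^{c_1}\rho(x)\rho-|\rho_x|^2$ is positive on $U$, so $\rho_x(y_1)=0$. Hence $dr_1(y_1)\ne0$, and near $y_1$ the set $\{r_1>0\}$ is a connected subset of $B$. The component $U$ meets this set and so contains it. Thus $U$ contains a segment of the inner normal at $y_1$. Along that segment $D\to-\infty$, a contradiction.

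Since $c_1$ is not good, $D$ has a critical point $y_0\in bU$, and $D(y_0)=c_1$. Choose linear coordinates $\zeta$ at $y_0$ in which the quadratic part of $D$ is
$$H(\zeta)=|\zeta|^2+\Re\gamma(\zeta),\qquad\gamma(\zeta)=\sum_j\gamma_j\zeta_j^2,\qquad\gamma_1\ge\dots\ge\gamma_d\ge0.$$
Let $\mu$ be the image of the measure $\overline{e^{\gamma}}\,dV$ under $H$. Since $|e^\gamma|=e^{H-|\zeta|^2}$, the integral
$$Z(\lambda)=\int e^{-\lambda t}d\mu(t)=\int_{\mathbb C^d}\overline{e^{\gamma}}\,e^{-\lambda H}\,dV$$
converges absolutely for $\lambda$ near $1$. It is Gaussian, and
\begin{equation}\label{Z}
Z(\lambda)^2\prod_j\lambda\big(\lambda+\gamma_j^2(2-\lambda)\big)=\pi^{2d}.
\end{equation}

\textbf{Step 2.} Consider sequences $k\to\infty$ and $q\to y_0$ with $q\in\overline U$ and $k|\nabla D(q)|^2\to0$. Let $\kappa\in C_c^\infty(\mathbb R)$ and $\chi(t)=\kappa\big(k(t-D(q))\big)$. Assume that $\supp\chi\subset(0,c_1)$. Apply \eqref{T2} to the function $F$ given by Lemma \ref{patch} for $f=e^{2k\ell_q}$. The right side is zero, and $F-\theta f$ is exponentially small on $\overline U$. By \eqref{split}, $|f|\le Ce^{-kD_q}$ on the support of $\chi(D)$.

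Substitute $y=q+\zeta/\sqrt k$. Then $k(D-D(q))\to H$ and $f\to e^\gamma$. The term $j=n$ has the highest power of $k$, and $v_n(y_0)\ne0$. Dominated convergence gives
\begin{equation}\label{lim}
\int_{U_\infty}\overline{e^\gamma}\,\kappa^{(n)}(H)\,dV=0,
\end{equation}
provided that on the support of $\kappa(H)$ the indicator functions of the rescaled sets $U$ converge to that of a set $U_\infty$.

\textbf{Case 1:} $\gamma_1>1$. Take $q=y_0$ and $\supp\kappa\subset(-\infty,0)$. Choose a vector $e$ with $H(e)<0$. Near $y_0$, the function $D$ is strictly concave in the direction $e$. From any point of $U$ near $y_0$ we can therefore move a fixed distance in one of the directions $\pm e$ without increasing $D$. It follows that $U$ contains one of the two segments $\{y_0\pm\tau e:0<\tau\le\tau_0\}$.

The cone $\{H<0\}$ has one or two components, and each contains $e$ or $-e$. So $U_\infty$ is a nonempty union of components. If there are two, the map $\zeta\mapsto-\zeta$ exchanges them and preserves the integrand. Thus \eqref{lim} says that $\mu^{(n)}=0$ on $(-\infty,0)$.

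Hence $\mu$ is a polynomial there. This polynomial is zero because $\int e^{-t}d|\mu|<\infty$. Therefore $Z$ extends holomorphically to $\Re\lambda>1$. But the product in \eqref{Z} vanishes at $\lambda=2\gamma_1^2/(\gamma_1^2-1)>1$, a contradiction.

\textbf{Case 2:} $\gamma_1\le1$, so that $H\ge0$. We claim that there are points $q\in U$ tending to $y_0$ with
$$|\nabla D(q)|^2=o\big(c_1-D(q)\big).$$
Otherwise $|\nabla D|^2\ge a^2(c_1-D)$ on $U$ near $y_0$, for some $a>0$. Start at a point of $U$ within distance $\tau$ of $y_0$, and follow the steepest descent of $D$ at unit speed for time $\tau$. We arrive within distance $2\tau$ of $y_0$ at a point where $c_1-D\ge a^2\tau^2/4$. For small $\tau$ this contradicts $H\ge0$.

Along such a sequence choose $k$ with $k|\nabla D(q)|^2\to0$ and $k(c_1-D(q))\to\infty$. Then every $\kappa$ is allowed, and $U_\infty=\mathbb C^d$. So $\mu$ is a polynomial on $\mathbb R$. It vanishes on $(-\infty,0)$, hence $\mu=0$. But $Z(1)\ne0$ by \eqref{Z}, a contradiction.

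\textbf{Step 3.} We have shown that $c_1=\infty$. Every path in $B$ starting at $x$ lies in some $U_c$, so $B=\bigcup U_c$. Hence $D\ge0$ on $B$, and $x$ is its only critical point. A zero of $\rho_x$ on $\overline B$ would make $D$ unbounded below, as in Step 1. So $\rho_x\neq0$ on $\overline B$, and $e^{-D}$ is comparable to $\rho$.
\end{proof}

\begin{lem}\label{poles}
The functions $q_j$ are holomorphic on $B$.
\end{lem}
\begin{proof}
Suppose not. Let $y_0$ minimize $D$ on the union of their polar sets, and put $c_0=D(y_0)>0$. The $q_j$ are holomorphic on $U=\{D<c_0\}$. By \L ojasiewicz's inequality they are bounded there by a power of $1/(c_0-D)$.

Since $dD(y_0)\ne0$, we can use $w=\ell_{y_0}$ as one of the local coordinates $(w,z')$. We choose $z'$ so that
$$D-c_0=2\Re w+D_{y_0},\qquad D_{y_0}=a|w|^2+|z'|^2+O(|(w,z')|^3),\qquad a>0.$$
Give $w$ weight $2$ and $z'$ weight $1$. Put $\Sigma=\{2\Re w+|z'|^2<0\}$.

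\textbf{Step 1.} We first rewrite \eqref{T1}. Let $\chi(t)=\kappa(k(t-c_0))$ with $\kappa\in C_c^\infty((-\infty,0))$. Let $f_0,\dots,f_n$ be holomorphic near $\supp\theta$, depending on $k$, and exponentially small in $k$ on $W\cap\supp\nabla\theta$. Apply \eqref{T1} with $(-\partial)^l\chi$ and with the function that Lemma \ref{patch} assigns to $f_l$. Summing over $l$ gives
$$I:=\sum_{j,l}\int\theta\,q_j\,\overline{f_l}\,\big((-\partial)^{j+l}\chi\big)(D)\,dV=O(k^{-\infty}).$$

For an auxiliary complex variable $\tau$,
$$\big((-\partial)^{j+l}\chi\big)(D)=\partial_\tau^j\partial_{\bar\tau}^l\,\chi(D-2\Re\tau)\big|_{\tau=0}.$$
Take these derivatives outside the integral, replace $w$ by $w+\tau$, and apply Leibniz's rule. Write $\theta\,dV=\nu\,dV(w,z')$. We obtain
\begin{equation}\label{I}
I=\sum_{j,l}\int a_j\,\overline{b_l}\;\Xi_{jl}\,dV(w,z'),
\end{equation}
where
\begin{gather*}
a_j=\sum_{i\ge0}\binom{j+i}{i}\partial_w^iq_{j+i},\qquad b_l=\sum_{i\ge0}\binom{l+i}{i}\partial_w^if_{l+i},\\
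\Xi_{jl}=\partial_\tau^j\partial_{\bar\tau}^l\Big[\nu(w+\tau,z')\,\chi\big(c_0+2\Re w+D_{y_0}(w+\tau,z')\big)\Big]_{\tau=0}.
\end{gather*}
The passage from $(q_j)$ to $(a_j)$ is triangular and invertible. So some $a_j$ is not holomorphic at $y_0$. For the same reason we may prescribe the $b_l$ in place of the $f_l$. We take one of them to be
$$b_l=z'^\alpha\beta(kw),\qquad\beta(w)=\int_0^\infty\eta(\lambda)e^{\lambda w}d\lambda,\qquad\eta\in C_c^\infty((0,\infty)),$$
and the others to be zero. The resulting $f_0,\dots,f_n$ are exponentially small where required, since $\Re w\le-\delta$ there.

\textbf{Step 2.} If $a_j$ is replaced by a function holomorphic near $\supp\theta$, its term in \eqref{I} is $O(k^{-\infty})$. Indeed, $\Xi_{jl}$ is a finite sum of fixed smooth functions times $\chi^{(i)}(D)$. There is a real vector field $T$ near $y_0$ with $TD=0$ and $T\bar w\ne0$. Repeated integration by parts with $T$, against $e^{k\lambda\bar w}$, proves the claim, because $\Re w\le0$ on $U\cap\supp\theta$. We shrink $\supp\theta$ whenever necessary.

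\textbf{Step 3.} Write $a_j=G_j/E$ near $y_0$, where $G_j$ and $E$ are holomorphic and $E$ has no zeros in $U$. The dilations $(w,z')\mapsto(kw,\sqrt kz')$ take $U$ to $\Sigma$ in the limit. By Hurwitz's theorem, the leading weighted homogeneous part $E^0$ of $E$ has no zeros in $\Sigma$. In particular $E^0(w,0)$ is a nonzero multiple of $w^p$, where $2p$ is the weight of $E^0$. By Weierstrass preparation, $E$ is a unit times a product of $p$ factors $w-w_i(z')$. The points $(w_i(z'),z')$ lie outside $U$. Hence
\begin{equation}\label{Elow}
|E|\ge C^{-1}(c_0-D)^p\quad\text{on $U$ near $y_0$.}
\end{equation}

Suppose $a_j$ is not holomorphic at $y_0$. By Krull's intersection theorem, the weighted order of $G_j-\pi_jE$ is bounded as $\pi_j$ ranges over polynomials. Choose $\pi_j$ to maximize it, and let $G_j^0$ be the leading part. Then $a_j^0=G_j^0/E^0$ is holomorphic on $\Sigma$, is weighted homogeneous of some weight $\nu_j$, and is not a polynomial. By Step 2, we may replace $a_j$ by $a_j-\pi_j$ in \eqref{I}. We may also drop those $a_j$ that are holomorphic at $y_0$. Among the remaining indices, choose $l$ to maximize $j-\nu_j$.

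\textbf{Step 4.} Substitute $(w/k,z'/\sqrt k)$ for $(w,z')$ in \eqref{I}. Then
$$k^{\nu_j/2}(a_j-\pi_j)\to a_j^0,\qquad k^{-(j+l)/2}\,\Xi_{jl}\to\nu(0)\,\delta_{jl}\,l!\,a^l\,\kappa^{(l)}(2\Re w+|z'|^2).$$
The second limit follows by rescaling $\tau$ by $\sqrt k$ as well. On the support of $\Xi_{jl}$ we have $\Re w\le0$ and $|z'|^2\le C|w|$, and $k(c_0-D)$ is bounded below. There both sequences are bounded by a fixed polynomial in $|w|$; for the first one we use \eqref{Elow}. Also $\beta(w)$ decays rapidly on $\Re w\le0$. By dominated convergence and the choice of $l$, the estimate $I=O(k^{-\infty})$ gives
\begin{equation}\label{model}
\int_\Sigma a_l^0\,\bar z'^{\alpha}\,\overline{\beta(w)}\,\kappa^{(l)}(2\Re w+|z'|^2)\,dV=0
\end{equation}
for all $\alpha$, $\eta$, and $\kappa$.

Expand $a_l^0=\sum_\alpha C_\alpha z'^\alpha w^{(\nu_l-|\alpha|)/2}$ on the slices of $\Sigma$. Only integer powers of $w$ occur, since $a_l^0$ is rational. As $a_l^0$ is not a polynomial, some term $C_\alpha z'^\alpha w^{-i}$ has $C_\alpha\ne0$ and $i\ge1$. Use this $\alpha$ in \eqref{model}. By rotation invariance in $z'$, only that term contributes. For $\Re w<0$,
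$$w^{-i}=\frac{(-1)^i}{(i-1)!}\int_0^\infty\lambda^{i-1}e^{\lambda w}d\lambda.$$
Apply Plancherel's theorem in $\Im w$ and integrate by parts in $t=2\Re w+|z'|^2$. The integral in \eqref{model} becomes a nonzero multiple of
$$\int_0^\infty\lambda^{i-1+l}\,\overline{\eta(\lambda)}\Big(\int\kappa(t)e^{\lambda t}dt\Big)\Big(\int_{\mathbb C^{d-1}}|z'^\alpha|^2e^{-\lambda|z'|^2}dV\Big)d\lambda.$$
This is positive when $\eta$ and $\kappa$ are nonnegative and not identically zero. The contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{crit}, $D$ is a proper function on $B$ whose only critical point is a nondegenerate minimum. This proves (1). It also shows that $\log\rho_x$ has a single-valued branch, smooth on $\overline B$ and real at $x$.

By Lemma \ref{poles}, \eqref{T1} holds for every $c$. The $q_j$ are meromorphic near $\overline B$ and have no poles in $B$, so they are bounded by a power of $1/\rho$. For large $k$ and $f\in A^2(B,\rho^k)$, we may therefore let $\chi$ tend to $e^{-kt}$ in \eqref{T1}, with $F=f\cdot(\rho_x/\rho(x))^k$. The result is
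\begin{equation}\label{exact}
\int_BQ(k;y,\bar x)\,\rho_x^{-k}\,\overline f\,\rho^k\,dV=N(k)\,\overline{f(x)}.
\end{equation}
Hence $Q(k;\cdot,\bar x)\rho_x^{-k}=N(k)K_k(\cdot,\bar x)$ for all large integers $k$. The right side is smooth on $\overline B$, so the $q_j$ are smooth on $\overline B$.

For bounded holomorphic $f$, both sides of \eqref{exact} are now holomorphic in $\Re k>-1$. So \eqref{exact} holds there. For $k=0,\dots,m-1$ take $f=Q(k;\cdot,\bar x)\rho_x^{-k}$. Since $N(k)=0$, we find $Q(k;\cdot,\bar x)=0$. Thus $P=Q/N$ is a polynomial in $k$, and we may divide \eqref{exact} by $N(k)$.

For an integer $k\ge0$, the function $P(k;\cdot,\bar x)\rho_x^{-k}-K_k(\cdot,\bar x)$ is bounded, holomorphic, and orthogonal to every bounded holomorphic function. So it is zero. This holds for each $x\in V$. By real analyticity, $P(k;z,\bar z)$ is a polynomial in $k$ and equals $K_k(z,\bar z)\rho(z)^k$ for all $z\in B$. Summing \eqref{lig} gives \eqref{closed}, which proves (2).

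Finally, $K_B(z,\bar z)=P(0;z,\bar z)$ lies in $\rho^{-M}C^\infty(\overline B)$ by Lemma \ref{poly}. Comparison with \eqref{fef} for $B$ proves (3).
\end{proof}

To prove Theorem 2 we recover $\rho$ from $B$. Let $A^\infty(B)$ be the space of holomorphic functions that are smooth on $\overline B$. For $G\in C^\infty(\overline B)$, the integral $\int_BG\rho^{s-M}dV$ continues meromorphically in $s$ with at most simple poles. By Theorem 1 we can therefore define a Hermitian form on $A^\infty(B)$ by
$$R(f,F)=(-1)^d\Res_{s=0}\int_Bf\,\overline F\,K_B(y,\bar y)\,\rho^s\,dV.$$
Replacing $\rho$ by another smooth defining function multiplies the integrand by $1+O(s)$. Since the poles are simple, $R$ does not change. The measure $K_B\,dV$ is biholomorphically invariant. So $R$ is invariant under biholomorphisms that extend to diffeomorphisms of the closures.

\begin{lem}\label{dir}
For $x\in V$, $F\in A^\infty(B)$, and $1\le i\le d$,
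\begin{equation}\label{R}
R\big(\partial_{\bar x_i}\log\rho_x,\,F\big)=-\overline{\partial_iF(x)}.
\end{equation}
If $R(f,F)=0$ for all $F\in A^\infty(B)$, then $f$ is constant.
\end{lem}
\begin{proof}
Let $s$ be large. In \eqref{T2}, let $\chi$ tend to $e^{-st}$ and replace $F$ by $F\cdot(\rho_x/\rho(x))^s$. Lemma \ref{poly} justifies the limit. Dividing by $N(-s)$ gives
$$(-1)^d\int_B\overline F\,\rho_x^{-s}\,P(-s;y,\bar y)\,\rho^s\,dV=\overline{F(x)}.$$
Differentiate in $\bar x_i$:
$$-s\,(-1)^d\int_B\big(\partial_{\bar x_i}\log\rho_x\big)\,\overline F\,\rho_x^{-s}\,P(-s;y,\bar y)\,\rho^s\,dV=\overline{\partial_iF(x)}.$$
The integrand has the form $G(s,y)\rho^{s-M}$, with $G$ entire in $s$ and smooth on $\overline B$. Continue to $s=0$. Since $P(0;y,\bar y)=K_B(y,\bar y)$, we obtain \eqref{R}.

Suppose $R(f,\cdot)=0$. Then $R(\cdot,f)=0$, and \eqref{R} shows that $df=0$ on $V$.
\end{proof}

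\begin{proof}[Proof of Theorem 2]
By Theorem 1, $B$ is simply connected and log-free. If $d=2$, then $bB$ is spherical by the theorem of Burns and Graham and of Boutet de Monvel \cite{Gr,Bo}. For $d\ge2$, Chern and Ji \cite{CJ} proved that a bounded simply connected domain with connected smooth spherical boundary is biholomorphic to the ball. For $d=1$ we use the Riemann mapping theorem. In every case there is a biholomorphism $G:B\to\mathbb B^d$. It extends to a diffeomorphism of the closures, by \cite{Fe} if $d\ge2$ and by Kellogg's theorem if $d=1$.

Put $\tilde\rho_x=1-\langle G(\cdot),G(x)\rangle$. Lemma \ref{dir} applies to $\mathbb B^d$ with the weight $1-\|z\|^2$. By the invariance of $R$ and the chain rule, \eqref{R} also holds with $\tilde\rho_x$ in place of $\rho_x$. Subtracting, we find
$$R\big(\partial_{\bar x_i}\log(\rho_x/\tilde\rho_x),\,F\big)=0\qquad\text{for all }F\in A^\infty(B).$$
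By Lemma \ref{dir}, $\partial_{\bar x_i}\log(\rho_x/\tilde\rho_x)$ is constant on $B$ for each $x\in V$ and each $i$. Hence $\log\big(\rho/(1-\|G\|^2)\big)$ is pluriharmonic on $V$, and by real analyticity on $B$. Since $B$ is simply connected, this function equals $2\Re h$ with $h$ holomorphic. The map $(z,u)\mapsto(G(z),e^{-h(z)}u)$ takes $\Omega$ biholomorphically onto $\mathbb B^n$.
\end{proof}

\begin{re*}
The same subtraction applies over any base. Suppose two defining functions of $B$ are polarizable with a common set $V$, and both give log-free Hartogs domains. Then their quotient is $|e^h|^2$ for a holomorphic function $h$.
\end{re*}

\section{Examples}
\begin{ex}
Let $q$ be a real polynomial that is positive on $\overline{\mathbb B^d}$. Suppose that
$$\Omega=\{(z,u)\in\mathbb B^d\times\mathbb C^m:\|u\|^2<(1-\|z\|^2)\,q(z)\}$$
is strongly pseudoconvex. Then $\Omega$ is log-free if and only if $\log q$ is pluriharmonic on $\mathbb B^d$.
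\end{ex}
If $\log q$ is pluriharmonic, then $\Omega$ is biholomorphic to the ball. The converse follows from Theorem 2, because $G$ is then an automorphism of $\mathbb B^d$. The dimension $d$ and the degree of $q$ are arbitrary.

\begin{ex}
Let $f_1,\dots,f_L$ be holomorphic near $\overline B\subset\mathbb C^2$, with $\rho=1-\sum|f_j|^2$ a defining function of $B$. Suppose that
$$\Omega=\Big\{(z,u)\in B\times\mathbb C^m:\|u\|^2+\sum_j|f_j(z)|^2<1\Big\}$$
is strongly pseudoconvex. Then either $\Omega$ is biholomorphic to the ball, or its Bergman kernel has a logarithmic term and is not algebraic.
\end{ex}

The last example shows where the difficulty lies when $d\ge3$.
\begin{ex}
Let $B=\{z\in\mathbb C^4:z_1z_4=z_2z_3,\ \|z\|<1\}$ and $\rho=1-\|z\|^2$. Use the volume form given by the residue of $dz/(z_1z_4-z_2z_3)$. Then, for a constant $C$ and with $t=\|z\|^2$,
$$K_k(z,\bar z)=C\,\frac{(k+1)(k+2)\big(1+(k+2)t\big)}{(1-t)^{k+4}}.$$
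\end{ex}
Indeed, the homogeneous polynomials of degree $i$ on the cone form an irreducible representation of $U(2)\times U(2)$ of dimension $(i+1)^2$. The corresponding radial integral is $\int_0^1t^{i+1}(1-t)^kdt$. Summing over $i$ gives the formula. Thus conclusions (2) and (3) of Theorem 1 hold for this base. Its boundary is a circle bundle over $\mathbb P^1\times\mathbb P^1$ and is not spherical \cite{EZ}. The base is singular at the origin. A proof of Theorem 2 for all bases of dimension at least three would therefore have to use the smoothness of the interior of $B$ in a new way.

\section{Higher Dimensional Analogues}
As in \cite{Huo}, the Hartogs construction can be repeated. Start with a strongly pseudoconvex domain $\Omega_0\subset\mathbb C^d$. Given $\Omega_i$, choose a polarizable real analytic defining function $\rho_i$ of $\Omega_i$, and put
$$\Omega_{i+1}=\{(z,u)\in\Omega_i\times\mathbb C^{m_i}:\|u\|^2<\rho_i(z)\}.$$
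We require each $\Omega_{i+1}$ to be strongly pseudoconvex. The function $\rho_i$ need not be invariant under the symmetries of $\Omega_i$. For instance, one may take $\rho_i=(\rho_{i-1}-\|u\|^2)q_i$, where $q_i$ is any real polynomial sufficiently close to $1$. So each step may destroy the symmetry introduced by the previous one.

\begin{thm}
Suppose that $d\le2$, or that $b\Omega_0$ is spherical. If $\Omega_L$ is log-free for some $L\ge1$, then each of $\Omega_0,\dots,\Omega_L$ is biholomorphic to a ball.
\end{thm}
\begin{proof}
By Theorem 1(3) and descending induction, every $\Omega_i$ with $i\le L$ is log-free. Theorem 2 shows that $\Omega_0$ and $\Omega_1$ are biholomorphic to balls. If $i\ge1$ and $\Omega_i$ is biholomorphic to a ball, then $b\Omega_i$ is spherical by \cite{Fe}. Theorem 2 then applies to $\Omega_{i+1}$. Ascending induction completes the proof.
\end{proof}

\end{document}
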